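\documentclass[eqsecnum]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\Qcc}{{\cal Q}}
\newcommand{\Lie}{\pounds}
\newcommand{\dv}{\mathop{\rm div}}
\newcommand{\gb}{\bar{g}}
\newcommand{\XiT}{\xi_{(t)}}
\newcommand{\XiI}{\xi_{(i)}}
\newcommand{\XiH}{\xi_{(h)}}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1.} }{\hfill$\square$\par\medskip}

\begin{document}
\title{Conformal charges and the first law of AdS black holes
for arbitrary vacua of higher curvature gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the first law of black hole thermodynamics in an $n$-dimensional
asymptotically anti-de Sitter (AdS) spacetime for any Lagrangian built from the
metric, the Riemann tensor and its covariant derivatives. The proof applies to
every AdS vacuum of the theory, including degenerate vacua, about which the
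linearized field equation is empty. If the field equation begins at order $k$ in
the perturbation, the metric need only approach AdS faster than
$r^{-(n-1)/(k+1)}$, and this rate cannot be lowered in general.
We first show that the Lagrangian is, up to a divergence, the sum of a term of
order $k+1$ in the AdS curvature and a multiple of the Euler density ($n$ even)
or of the Chern--Simons Lagrangian ($n$ odd). The first term yields conserved
charges that are surface integrals of the curvature and generalize those of
Ashtekar, Magnon, and Das. Such an expression is obstructed in exactly one case,
namely $n=2k+1$ with a Lagrangian that does not vanish on the vacuum, and there
we give the missing term explicitly. We then prove that the charges are finite,
obey a balance equation, integrate the Noether charges of the symplectic
formalism, and satisfy the first law.
\end{abstract}

\maketitle

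\section{Introduction}

The first law of black hole mechanics \cite{BCH} is known to hold for
asymptotically flat black holes in any diffeomorphism invariant theory
\cite{IyerWald}. Its proof equates two surface integrals. The one on the horizon
gives the variation of the entropy, whatever happens far from the black hole.
The one at infinity has to be recognized as the variation of a mass and angular
momenta, which requires boundary conditions under which it is finite and
integrable \cite{WaldZoupas}. In an asymptotically anti-de Sitter (AdS)
spacetime the curvature does not decay, so every term of the Lagrangian takes
part in this second step.

In Einstein gravity the answer is given by the conformal charges of Ashtekar,
Magnon, and Das (AMD) \cite{AMD}, which are integrals of the electric part of
the Weyl tensor. They coincide with the Noether charges \cite{HIM} and obey the
first law \cite{GPP,PapaSke}. Okuyama and Koga extended the conformal charges to
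$f(R)$ and quadratic gravity \cite{OK}, and their quadratic formula was
corrected by Pang \cite{Pang}. Koga \cite{Koga} proved the first law for $f(R)$
gravity with $f'>0$ by passing to the Einstein frame. He sketched an extension
to functions of the Ricci tensor, and left open the integrability of the Noether
charges in theories that have no Einstein frame.

Much has since been learned about charges that are {\it linear} in the deviation
from AdS. The Abbott--Deser--Tekin charges \cite{ADT} were evaluated for any
function of the Riemann tensor \cite{AmselGorbonos}, and were rewritten as
fluxes of the linearized curvature \cite{AltasTekin,PengLiu}. The linearized
holographic stress tensor is known also when derivatives of the curvature are
present \cite{Faulkner}. In even dimensions, adding the Euler density makes the
Noether charge finite in Lovelock gravity \cite{Aros} and in quadratic gravity
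\cite{Giribet}. A general theory of charges for asymptotically linear field
equations is given in Ref.~\cite{BarnichBrandt}.

Linear charges are of no use when the vacuum is degenerate, that is, when the
field equation begins at some order $k\ge2$ in the perturbation. This occurs in
Lovelock gravity \cite{Scan} and also outside it, for example in critical
Einsteinian cubic gravity \cite{Feng}. The mass term of a Lovelock black hole
then decays as $r^{-(n-1)/k}$, which violates the boundary conditions of
Refs.~\cite{OK,Koga}, and the linear formulas give zero
\cite{AMO,PengLiu}. The results we know in this regime are confined to Lovelock
gravity. Starting from the Kounterterm charges \cite{KofinasOlea} and the
fall-off of static black holes, Arenas-Henriquez, Mann, Miskovic, and Olea
obtained a conformal mass of degree $k$ in the Weyl tensor, for all cases but
Chern--Simons gravity \cite{AMMO}. In Riemannian geometry, Ge, Wang, and Wu
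defined the related Gauss--Bonnet--Chern mass of an asymptotically hyperbolic
manifold \cite{GWW}. Its decay condition is the one we shall use, and reduces
for $k=1$ to the familiar one of Einstein gravity \cite{ChruscielNagy,Michel}.

In this paper we treat all metric Lagrangians and all of their AdS vacua
together, with no symmetry ansatz and no asymptotic expansion of the metric.
In Sec.~\ref{sec:Charges} we classify the Lagrangians whose field equation
begins at order $k$. The classification gives conformal charges for every
vacuum, and shows that Chern--Simons gravity is the only obstruction to
expressing them by the curvature. In Sec.~\ref{sec:FirstLaw} we prove that these
charges integrate the Noether charges and satisfy the first law.
Section~\ref{sec:Summary} contains a summary and the limitations of the result.
The Appendix checks the formula on static black holes and shows that the decay
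condition is sharp.

\section{Normal form of the Lagrangian and conformal charges}
\label{sec:Charges}

We consider, in $n\ge3$ dimensions, the action
\begin{equation}
I=\int d^nx\sqrt{-g}\,\bigl[L(g_{ab},R_{abcd},\nabla_eR_{abcd},\dots)+L_m\bigr].
\label{eqn:Action}
\end{equation}
Here $L$ is a smooth scalar function of finitely many arguments, constructed
without the volume form, and $L_m$ is a covariant Lagrangian of tensor matter
fields. We write
$\delta(\sqrt{-g}L)=\sqrt{-g}\,(E^{ab}\delta g_{ab}+\nabla_a\theta^a)$, so that
the gravitational equation is $2E^{ab}+T^{ab}=0$. Suppose that $E^{ab}$ vanishes
for the AdS metric $\gb_{ab}$,
\begin{equation}
d\bar s^2=-\Bigl(1+\frac{r^2}{\ell^2}\Bigr)dt^2
+\Bigl(1+\frac{r^2}{\ell^2}\Bigr)^{-1}dr^2+r^2d\omega_{n-2}^2 .
\label{eqn:AdS}
\end{equation}
Let $\bar L$ be the value of $L$ on this vacuum, let $m=\lfloor n/2\rfloor$, and
define the AdS curvature by
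\begin{equation}
F_{abcd}=R_{abcd}+\ell^{-2}(g_{ac}g_{bd}-g_{ad}g_{bc}).
\end{equation}

A tensor $X$ constructed locally and covariantly from the metric is said to be
$O_j$ if $X[\gb+\lambda h]=O(\lambda^j)$ for every $h_{ab}$. We then denote the
coefficient of $\lambda^j$ by $X^{(j)}(h)$. In such expressions indices and
derivatives refer to $\gb_{ab}$. For $j\ge1$, applying to $\gb+\lambda h$ the
flow of a vector $\zeta^a$ by a parameter distance $\lambda$ shows that
$X^{(j)}$ is invariant under the gauge transformation
$h\to h+\Lie_\zeta\gb$. Throughout the paper we fix an integer $k\ge1$ such that
\begin{equation}
E^{ab}=O_k .
\label{eqn:Order}
\end{equation}
The choice $k=1$ is always allowed. The largest allowed $k$, which we call the
order of the vacuum, gives the strongest results.

To state the boundary conditions we put $\Omega=1/r$. We write
$X=O(\Omega^\alpha)$ if the components of $X$ in a static orthonormal frame of
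$\gb_{ab}$, and all their derivatives along $r\partial_r$, $\partial_t$ and the
unit sphere, are bounded by constants times $\Omega^\alpha$, locally uniformly
in $t$.
\begin{definition}
A solution is asymptotically AdS with rate $\tau>0$ if its exterior region is
identified with a region $r>r_0$ of Eq.~(\ref{eqn:AdS}) in such a way that
$h_{ab}\equiv g_{ab}-\gb_{ab}=O(\Omega^\tau)$, and $T_{ab}=O(\Omega^\alpha)$ for
some $\alpha>n-1$. For a smooth one-parameter family of solutions, we require a
common identification, and we require that these bounds hold uniformly in the
parameter, for the fields and for their first derivatives with respect to it.
\label{def:AAdS}
\end{definition}
Fractional powers and logarithms of $\Omega$ are allowed. The Killing vectors
$\xi^a$ of $\gb_{ab}$ are $O(\Omega^{-1})$. They extend smoothly to the conformal
boundary ${\cal I}$, where $\Omega=0$, and are tangent to it. Hence $\Lie_\xi$,
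like the covariant derivative of $\gb_{ab}$, preserves the class
$O(\Omega^\alpha)$. Taylor's theorem gives
\begin{equation}
X[g]=X^{(j)}(h)+O(\Omega^{(j+1)\tau})\qquad\mbox{if}\quad X=O_j .
\label{eqn:Taylor}
\end{equation}

A cross section ${\cal C}$ of ${\cal I}$ is a spacelike surface on which $t$ is a
function of the angles. We let ${\cal C}_r$ be the surface given by the same
function at radius $r$, with outward unit normal $\nu^a$ and future unit normal
$N^a$. For an antisymmetric tensor we abbreviate
$\oint_rU=\int_{{\cal C}_r}U^{ab}\nu_aN_b\,dA$. Stokes' theorem then reads
$\oint_{r_2}U-\oint_{r_1}U=-\int N_a\nabla_bU^{ab}\,dV$.

The leading order of the identity $\nabla_aE^{ab}=0$ says that
$E^{(k)ab}(h)\xi_b$ is conserved for every $h_{ab}$. We call $U^{ab}$ a
{\it superpotential} if it is antisymmetric, built locally and covariantly from
$\gb$, $h$ and $\xi$, homogeneous of degree $k$ in $h$, linear in $\xi$, and
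satisfies
\begin{equation}
\nabla_bU^{ab}=2E^{(k)ab}(h)\,\xi_b .
\label{eqn:Super}
\end{equation}
For $k=1$ this is the construction of Ref.~\cite{ADT}. A superpotential always
exists, by the following form of the algebraic Poincar\'e lemma \cite{Wald90},
applied to one argument of the polarized current. We include the proof because
we need to control the coefficients. We write $\dv$ for the divergence on the
last index. An antisymmetric tensor of rank $p$, depending linearly on a field
$\varphi$, is called {\it closed} if its divergence vanishes for all $\varphi$
when $p\ge1$, or if its integral vanishes for all compactly supported $\varphi$
when $p=0$.

\begin{lemma}
On any spacetime, let $X$ be a closed linear differential expression of rank $p$
in an unconstrained tensor field $\varphi$. Then $X=\dv S$, where $S$ is
antisymmetric of rank $p+1$ and linear in $\varphi$. The coefficients of $S$ are
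linear combinations of those of $X$ and their derivatives, multiplied by
universal polynomials in the curvature and its derivatives.
\label{lem:Poincare}
\end{lemma}
\begin{pf}
Write $X$ with symmetrized derivatives. Let $x(y)$ be its highest symbol, of
degree $d$ in the covector $y$. Closedness gives $\iota_yx=0$, which is automatic
for $p=0$. The identity
$\iota_y(\partial_y\wedge x)+\partial_y\wedge\iota_yx=(d+p)\,x$
then shows, for $d\ge1$, that $x$ is the symbol of the divergence of an
expression of order $d-1$. Subtract this divergence and repeat. The final
remainder, of order $d=0$, vanishes by the same identity if $p\ge1$ and by the
integral condition if $p=0$.
\end{pf}

A conformal charge must be made of the curvature, so we need a gauge invariant
refinement of this lemma. Consider on AdS a sum, with constant coefficients, of
contractions of $\gb_{ab}$ with covariant derivatives of $i$ perturbations
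$h_1,\dots,h_i$ and $s$ Killing vectors $\xi_1,\dots,\xi_s$, linear in each
argument. We call it {\it invariant} if it is gauge invariant in each $h_l$. By
the first fundamental theorem for the orthogonal group, the polarization of any
$X^{(j)}$ with $j\ge1$ is of this kind. The {\it weight} of such an expression is
the largest number of derivatives in a term, minus the number of vector
arguments. Commuting derivatives on AdS never raises the weight.

We shall use a consequence of the normal coordinate expansion of
$\gb+\lambda h$ about a point. Differentiated in $\lambda$, it gives a gauge in
which $h$ and $\nabla h$ vanish at that point, while the higher derivatives of
$h$ there are linear combinations of $F^{(1)}(h)$ and its derivatives. Hence an
invariant expression with $s=0$ is a polynomial in the $F^{(1)}(h_l)$ and their
derivatives. Moreover, it vanishes if its weight is less than $2i$, since each
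term then contains some $h_l$ with at most one derivative.

\begin{lemma}
Let $X$ be an invariant antisymmetric tensor of rank $2s$ and weight at most
$w$, with $i+s\ge1$. Suppose that $\dv X=0$ if $s\ge1$, and that $X$ is closed in
$h_i$ if $s=0$. Then $X=\dv S$, where $S$ is an invariant antisymmetric tensor
with the same arguments and of weight at most $w-1$.
\label{lem:Descent}
\end{lemma}
\begin{pf}
We use induction on $i$, following the descent method familiar from the
covariant Poincar\'e lemma of gauge theory \cite{BBH}. Killing vectors of AdS
obey
\begin{equation}
\nabla_b\nabla_c\xi_d=\ell^{-2}(\gb_{bc}\xi_d-\gb_{bd}\xi_c),
\label{eqn:Killing}
\end{equation}
and $\xi_a$ and the two-form $K_{ab}=\nabla_a\xi_b$ can be prescribed freely at a
point.

Let $i=0$. By Eq.~(\ref{eqn:Killing}) each Killing vector supplies at most two
indices. The metric cannot supply two free indices of an antisymmetric tensor.
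Hence $X=c\,K_1\wedge\dots\wedge K_s$, which is zero if $2s>n$. For $2s\le n$,
Eq.~(\ref{eqn:Killing}) gives
\begin{equation}
\dv X=\pm\,c\,\frac{n-2s+1}{\ell^2}\sum_{l=1}^s\xi_l\wedge\bigwedge_{l'\ne l}K_{l'} ,
\end{equation}
which vanishes identically only if $c=0$. Thus $X=0$, and we take $S=0$.

Let $i\ge1$. Lemma~\ref{lem:Poincare}, applied to $h_i$, gives $X=\dv S_0(h_i)$
with $S_0$ of weight at most $w-1$. The coefficients of the symmetrized
derivatives of $h_i$ in $X$ are uniquely determined, so they are gauge invariant
in $h_1,\dots,h_{i-1}$. The same is therefore true of $S_0$, and likewise of all
the tensors constructed below. Since $X$ vanishes for $h_i=\Lie_\zeta\gb$, the
tensor $S_0(\Lie_\zeta\gb)$ is closed in $\zeta$. Hence it equals $\dv V(\zeta)$,
where $V$ has rank $2s+2$ and weight at most $w-2$.

If $\zeta$ is a Killing vector, then $\dv V=0$. The induction hypothesis, with
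$i-1$ perturbations and $s+1$ Killing vectors, gives $V=\dv Z$ for Killing
$\zeta$, with $Z$ of weight at most $w-3$. We express $Z$ by $\zeta_a$ and
$\nabla_{[a}\zeta_{b]}$, and use that expression for arbitrary $\zeta$. Every
derivative of an arbitrary $\zeta$ is a combination, of no higher weight, of
$\zeta_a$, $\nabla_{[a}\zeta_{b]}$, and $\Lie_\zeta\gb$ with its derivatives. In
$V-\dv Z$ the coefficients of the first two vanish, because this tensor vanishes
on Killing vectors. So $V-\dv Z=Y(\Lie_\zeta\gb)$ for a linear expression $Y(h_i)$
of weight at most $w-2$.

Put $S=S_0-\dv Y$. Then $\dv S=X$, and
$S(\Lie_\zeta\gb)=\dv\dv Z=0$. Thus $S$ is gauge invariant in $h_i$ as well.
\end{pf}

Next we introduce the term to be subtracted from the Lagrangian. For a
polynomial $p(x)$, define a scalar $\langle p\rangle$ and a tensor
$\langle p\rangle^a_b$ by linearity and
\begin{eqnarray}
\langle x^j\rangle&=&\frac{(n-2j)!\,\ell^{2j}}{2^j\,n!}\,
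\delta^{a_1\cdots a_{2j}}_{b_1\cdots b_{2j}}
F^{b_1b_2}_{a_1a_2}\cdots F^{b_{2j-1}b_{2j}}_{a_{2j-1}a_{2j}}
\qquad(2j\le n),\nonumber\\
\langle x^j\rangle^a_b&=&\frac{(n-2j-1)!\,\ell^{2j}}{2^j\,(n-1)!}\,
\delta^{aa_1\cdots a_{2j}}_{bb_1\cdots b_{2j}}
F^{b_1b_2}_{a_1a_2}\cdots F^{b_{2j-1}b_{2j}}_{a_{2j-1}a_{2j}}
\qquad(2j<n),
\end{eqnarray}
where $\delta^{\cdots}_{\cdots}$ is the determinant of Kronecker deltas. With this
normalization, replacing $F$ by the Riemann tensor replaces $x$ by $x-1$.
Lovelock's variational formula \cite{Lovelock} says that the tensor $E^a{}_b$ of
the Lagrangian $\langle(x-1)^j\rangle$ is
$(n-2j)\langle(x-1)^j\rangle^a_b/2n$. Therefore
\begin{equation}
L=\langle p\rangle\quad\Longrightarrow\quad
E^a{}_b=\frac{1}{2n}\bigl\langle np+2(1-x)p'\bigr\rangle^a_b .
\label{eqn:Lovelock}
\end{equation}
We define
\begin{equation}
L_*=\bar L\,\langle p_*\rangle,\qquad
p_*(x)=\sum_{j=0}^m\binom{n/2}{j}(-x)^j .
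\label{eqn:Lstar}
\end{equation}
Since $p_*$ is the truncated Taylor series of $(1-x)^{n/2}$, we have
$np_*+2(1-x)p_*'=(n-2m)\binom{n/2}{m}(-x)^m$. For even $n$, $L_*$ is thus a
multiple of the Euler density, and its field equation $E_*^{ab}$ vanishes
identically. For odd $n$, it is the Lagrangian of Chern--Simons AdS gravity, with
\begin{equation}
E_*{}^a{}_b=c_*\,\delta^{aa_1\cdots a_{2m}}_{bb_1\cdots b_{2m}}
F^{b_1b_2}_{a_1a_2}\cdots F^{b_{2m-1}b_{2m}}_{a_{2m-1}a_{2m}},\qquad
c_*=\frac{\bar L}{2\,n!}\binom{n/2}{m}\Bigl(-\frac{\ell^2}{2}\Bigr)^m .
\label{eqn:Estar}
\end{equation}
We call the case in which $n$ is odd, $\bar L\ne0$ and $k=m$ {\it exceptional}.

\begin{theorem}
Suppose that $E^{ab}=O_k$.
\begin{enumerate}
\item[(i)] There is a vector $B^a$, polynomial in $F_{abcd}$ and its derivatives,
such that
\begin{equation}
L=L_*+L'+\nabla_aB^a,\qquad L'=O_{k+1}.
\label{eqn:Normal}
\end{equation}
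If $L$ contains no derivatives of the curvature, one can take $B^a=0$.
\item[(ii)] If $n$ is odd and $\bar L\ne0$, then $k\le m$.
\item[(iii)] A gauge invariant superpotential exists if and only if the case is
not exceptional. It is given by the leading term of Eq.~(\ref{eqn:Qab}) below.
\end{enumerate}
\label{thm:Normal}
\end{theorem}

\begin{pf}
We first prove (i) assuming that $n$ is even, or $\bar L=0$, or $k\le m$. By
(ii), proved last, this will cover all cases. Under this assumption
$E^{ab}-E_*^{ab}=O_k$. The scalar $\tilde L=L-L_*$ vanishes on the vacuum, so it
is $O_1$. Suppose that, after a divergence has been subtracted, $\tilde L=O_j$
with $1\le j\le k$. The Euler--Lagrange derivative of $\tilde L^{(j)}(h)$ is the
term of order $j-1$ in $E^{ab}-E_*^{ab}$, which is zero. The polarization of
$\tilde L^{(j)}$ is therefore closed, and Lemma~\ref{lem:Descent} with $i=j$,
$s=0$ gives $\tilde L^{(j)}=\nabla_aS^a$. Here $S^a$ is a polynomial of degree
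$j$ in $F^{(1)}(h)$ and its derivatives. Let $B_j^a$ be the same polynomial
formed with $F$ and $g$. Then $\tilde L-\nabla_aB_j^a=O_{j+1}$, and the field
equation is unchanged. Iteration gives Eq.~(\ref{eqn:Normal}). If $L$ contains no
derivatives of the curvature, $\tilde L^{(j)}$ has weight at most $2j$. Then $S^a$
has weight at most $2j-1$, and so it vanishes at every step.

We next construct the superpotential. Since $L'^{(k+1)}$ is gauge invariant, we
have $L'=\Lambda+O_{k+2}$, where $\Lambda$ is a homogeneous polynomial of degree
$k+1$ in $F$ and its derivatives. Let
\begin{equation}
P^{abcd}=\frac{\delta\Lambda}{\delta F_{abcd}}+O_{k+1},
\label{eqn:P}
\end{equation}
where $F_{abcd}$ is varied as an independent tensor with the algebraic
symmetries of the Riemann tensor. The $O_{k+1}$ term may be any covariant tensor
with these symmetries. We put $P^{bd}=g_{ac}P^{abcd}$ and
\begin{equation}
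Q^{ab}=-2P^{abcd}\nabla_c\xi_d+4\,\xi_d\nabla_cP^{abcd}.
\label{eqn:Qab}
\end{equation}
In the rest of this paragraph we keep only the terms of order $k$. The
linearized AdS curvature is the part of
$-2(\nabla_c\nabla_a-\ell^{-2}\gb_{ac})h_{bd}$ that is antisymmetric in $ab$ and
in $cd$. Varying $\Lambda$ therefore gives
\begin{equation}
E^{bd}-E_*^{bd}=-2\nabla_a\nabla_cP^{abcd}+2\ell^{-2}P^{bd}.
\label{eqn:EP}
\end{equation}
(The right-hand side is symmetric on a space of constant curvature.) In
$\nabla_bQ^{ab}$ the terms containing $\nabla P\,\nabla\xi$ cancel, because
$P^{a[c|b|d]}=\frac12P^{abcd}$. With Eq.~(\ref{eqn:Killing}) we are left with
\begin{equation}
\nabla_bQ^{ab}=4\ell^{-2}P^{ad}\xi_d-4\xi_d\nabla_b\nabla_cP^{bacd}
=2(E^{ab}-E_*^{ab})\xi_b .
\label{eqn:DivQ}
\end{equation}
If $n$ is even, or $\bar L=0$, or $k<m$, then $E_*^{(k)}=0$, and $Q^{(k)}$ is a
gauge invariant superpotential.

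Finally, let $n=2m+1$ and $\bar L\ne0$. We claim that $E_*^{(m)}$ has no gauge
invariant superpotential for $\xi=\partial_t$. View the slice $t=0$ as
$\mathbb{R}^{2m}$ with radius $r$, and take polar coordinates $(\rho_l,\phi_l)$ in
$m$ orthogonal planes. Let $\chi$ be a smooth function that vanishes near $0$ and
equals $1$ on $[1,\infty)$, and put
\begin{equation}
h_l=\chi(\rho_l/\epsilon)\,\rho_l^2\,d\phi_l^2,\qquad l=1,\dots,m .
\end{equation}
Where $\rho_l>\epsilon$, $h_l$ is locally the pure gauge
$\frac12\Lie_\zeta\gb$ with $\zeta=\phi_l\,\partial/\partial\phi_l$. For small
$\epsilon$, every point of the sphere $r=\ell$ has some $\rho_l>\epsilon$. A gauge
invariant superpotential, polarized and evaluated on $(h_1,\dots,h_m)$, would
therefore vanish on this sphere. The flux of
$E_*^{(m)}(h_1,\dots,h_m)^{ab}\xi_b$ through the ball $r\le\ell$ would then be
zero.

This current is supported where all $\rho_l\le\epsilon$. There $F^{(1)}(h_l)$
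equals, up to a bounded error, the linearized curvature of the surface
$d\rho_l^2+(1+\lambda\chi)\rho_l^2d\phi_l^2$, which is of size $\epsilon^{-2}$.
The total Gaussian curvature of that surface is
$2\pi(1-\sqrt{1+\lambda})=-\pi\lambda+O(\lambda^2)$. By Eq.~(\ref{eqn:Estar}), the
flux density is to leading order a nonzero constant times the product of the $m$
linearized Gaussian curvatures. As $\epsilon\to0$ the flux thus tends to a
nonzero multiple of $\pi^m$, which proves the claim.

Now suppose that $E^{ab}=O_m$. If $E^{(m)}$ had a gauge invariant superpotential
$U$, then $U-Q^{(m)}$ would be one for $E_*^{(m)}$, by Eq.~(\ref{eqn:DivQ}) with
$k=m$. This is impossible, which completes (iii). In particular $E^{(m)}\ne0$,
since otherwise we could take $U=0$. This proves (ii).
\end{pf}

In two cases no rearrangement of the Lagrangian is needed, and $P^{abcd}$ can be
taken to be the Wald tensor of $L-L_*$,
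\begin{equation}
P^{abcd}=\frac{\delta(L-L_*)}{\delta R_{abcd}} .
\label{eqn:PWald}
\end{equation}
The first is when $L$ contains no derivatives of the curvature, for any $k$. The
second is when $k=1$, for any $L$. In the second case the terms linear in
derivatives of $F$ are manifest divergences that do not contribute to
Eq.~(\ref{eqn:PWald}), and the term linear in $F$ itself vanishes by the step
$j=1$ of the proof. For even $n$, Eq.~(\ref{eqn:PWald}) is the prescription of
Refs.~\cite{Aros,Giribet}, now established for these much larger classes of
theories. For $k=1$, Eq.~(\ref{eqn:Qab}) is of the Komar type proposed in
Ref.~\cite{PengLiu}.

In the exceptional case a superpotential is $Q^{(m)}+U_*$, where
\begin{equation}
U_*^{ae}=-2c_*Z^{aef}_{bcd}\bigl(2\xi^b\nabla^ch^d_f+h^d_f\nabla^b\xi^c\bigr).
\label{eqn:Ustar}
\end{equation}
Here $Z^{aef}_{bcd}$ is the rank $2m+1$ delta of Eq.~(\ref{eqn:Estar}) contracted
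with $m-1$ factors of $F^{(1)}(h)$. By the two Bianchi identities, $Z$ is
divergence-free and obeys $Z_{af[e|bcd]}=0$, where the bar separates the two
groups of indices. The latter identity cancels the terms
$\nabla\xi\,\nabla h$ in $\nabla_eU_*^{ae}$. By Eq.~(\ref{eqn:Killing}) the
remaining terms are
$-4c_*Z^{aef}_{bcd}\xi^b(\nabla_e\nabla^c-\ell^{-2}\delta^c_e)h^d_f
=2E_*^{(m)ab}\xi_b$, as required.

We now define the conformal charge on a cross section ${\cal C}$ by
\begin{equation}
\Qcc[\xi]=\lim_{r\to\infty}\int_{{\cal C}_r}
\bigl(-2P^{abcd}\nabla_c\xi_d+4\,\xi_d\nabla_cP^{abcd}\bigr)\nu_aN_b\,dA ,
\label{eqn:Charge}
\end{equation}
with $U_*^{ab}$ added to the bracket in the exceptional case. Outside that case,
the integrand contains only the physical metric and $\xi^a$, and no background is
subtracted. The existence of the limit is proved in Sec.~\ref{sec:FirstLaw}.

To relate Eq.~(\ref{eqn:Charge}) to the AMD form, suppose that the case is not
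exceptional, that $\tau>(n-1)/(k+1)$, and that the frame components of $P$ are
$\Omega^{n-1}P_0+O(\Omega^{n-1+\epsilon})$ with $P_0$ independent of $r$ and
$\epsilon>0$. Put $q_{ab}=g_{ab}-\nu_a\nu_b$. To leading order,
$\nabla_a\nu_b=q_{ab}/\ell$, $\nabla_a\xi_b=2\nu_{[a}\xi_{b]}/\ell$ and
$\nu^a\nabla_aP=-(n-1)P/\ell$, while derivatives intrinsic to the surfaces of
constant $r$ are smaller by a factor $\Omega$. Decomposing $\nu_aP^{abcd}$ into
normal and tangential parts gives $\nu_a\nabla_cP^{abcd}=-P^{bd}/\ell$ for
tangential $b$ and $d$. Hence
\begin{equation}
\Qcc[\xi]=-\frac{4}{\ell}\lim_{r\to\infty}\int_{{\cal C}_r}
{\cal T}_{ab}\,\xi^aN^b\,dA,\qquad
{\cal T}_{ab}=P_{acbd}\nu^c\nu^d+q_a^cq_b^dP_{cd}.
\label{eqn:Electric}
\end{equation}
The same relations reduce the $\nu\nu$ component of Eq.~(\ref{eqn:EP}) to
$E_{ab}\nu^a\nu^b=2\ell^{-2}P^a{}_a=2\ell^{-2}{\cal T}^a{}_a$ at order
$\Omega^{n-1}$. The field equation therefore makes the boundary tensor
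$\Omega^{1-n}{\cal T}_{ab}$ traceless.

The setting of Refs.~\cite{OK,Koga} is a special case. There $n\ge4$, the
conformal completion is smooth, ${\cal I}$ is conformal to the Einstein static
universe, and the frame components of $F$ and $T$ are $O(\Omega^{n-1})$ and
$O(\Omega^n)$. In the geodesic gauge $ds^2=\ell^2z^{-2}(dz^2+\gamma_z)$
\cite{GrahamLee}, with $\gamma_0$ the static boundary metric, the radial
components of $F$ give
$\gamma''-\gamma'/z-\frac12\gamma'\gamma^{-1}\gamma'=O(z^{n-3})$. This fixes
recursively the Taylor coefficients of $\gamma_z$ of order $j\le n-2$, except for
$j=2$. The tangential components fix that one in terms of the Schouten tensor of
$\gamma_0$. All these coefficients thus agree with those of AdS. Hence
$h_{ab}=\Omega^{n-1}t_{ab}+O(\Omega^n)$ with $t_{ab}$ tangential, and
Definition~\ref{def:AAdS} holds with $\tau=n-1$.

Take $k=1$. The leading parts of ${\cal T}_{ab}$ and of $C_{acbd}\nu^c\nu^d$,
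where $C$ is the Weyl tensor, are Lorentz covariant linear functions of $t_{ab}$.
Both are traceless, so both are fixed multiples of the traceless part of
$t_{ab}$. To compare them, consider a solution of the linearized Einstein
equation. Its $F^{(1)}$ is the Weyl tensor, which is traceless, divergence-free,
and an eigentensor of $\Box$. All derivatives in $P^{(1)}$ can then be removed,
and $P^{(1)}=\beta\,C^{(1)}$ with a constant $\beta$ of the theory. Since the
traceless part of $t_{ab}$ is nonzero for the linearized Schwarzschild--AdS
solution, we conclude that in every theory
\begin{equation}
\Qcc[\xi]=-\frac{4\beta}{\ell}\lim_{r\to\infty}\int_{{\cal C}_r}
C_{acbd}\nu^c\nu^d\,\xi^aN^b\,dA .
\label{eqn:AMD}
\end{equation}
If $L$ contains no derivatives of the curvature, expand it about the vacuum in a
pure Weyl direction as $L=\bar L+\frac12L_CC_{abcd}C^{abcd}+\cdots$. Then
Eq.~(\ref{eqn:Lstar}) gives
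\begin{equation}
\beta=L_C-\frac{\bar L\,\ell^4}{4(n-1)(n-3)} .
\end{equation}
For $L=f(R)/16\pi G$ we have $L_C=0$, and the vacuum equation gives
$\bar L=-(n-1)f'(R_0)/8\pi G\ell^2$ with $R_0=-n(n-1)/\ell^2$. Thus
$4\beta/\ell=\ell f'(R_0)/8\pi G(n-3)$, and Eq.~(\ref{eqn:AMD}) is the charge used
in Ref.~\cite{Koga}. For quadratic gravity it gives the coefficient of
Ref.~\cite{Pang}.

\section{The first law}
\label{sec:FirstLaw}

We first recall the symplectic formalism \cite{IyerWald}. The Noether charge
$Q_L^{ab}$ of $L$ obeys, for any metric and any vector field,
$\theta^a(\Lie_\xi g)-\xi^aL+2E^a{}_b\xi^b=\nabla_bQ_L^{ab}$. We vary this
identity by $\delta g_{ab}=\gamma_{ab}$ with $\xi^a$ fixed, and write
$\hat\delta X=\delta(\sqrt{-g}X)/\sqrt{-g}$. The result is
\begin{equation}
\nabla_bW^{ab}(\gamma)=\omega^a(\gamma,\Lie_\xi g)+2\xi^b\,\hat\delta E^a{}_b
-\xi^aE^{bc}\gamma_{bc},\qquad
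W^{ab}=\hat\delta Q_L^{ab}+2\xi^{[a}\theta^{b]}(\gamma),
\label{eqn:IW}
\end{equation}
where
$\omega^a(\gamma_1,\gamma_2)=\hat\delta_1\theta^a(\gamma_2)
-\hat\delta_2\theta^a(\gamma_1)$
is the symplectic current. No field equation has been used. The Noether charge at
infinity is defined through its variation, $\lim\oint_rW$.

The current $\omega^a$ is determined by the theory only up to a term
$\nabla_bY^{ab}(\gamma_1,\gamma_2)$, which adds $Y^{ab}(\gamma,\Lie_\xi g)$ to
$W^{ab}$. We use this freedom as follows. We have
\begin{equation}
\nabla_a\omega^a=\gamma_{1ab}\,\hat\delta_2E^{ab}-\gamma_{2ab}\,\hat\delta_1E^{ab}.
\end{equation}
The right-hand side is closed in $\gamma_1$, and by Eq.~(\ref{eqn:Order}) its
coefficients are $O_{k-1}$. Lemma~\ref{lem:Poincare}, followed by
antisymmetrization, gives a covariant current with the same divergence whose
coefficients are $O_{k-1}$. By the same lemma it differs from the original one by
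a term $\nabla_bY^{ab}$. We adopt this current and the corresponding $W^{ab}$, so
that the first equation of (\ref{eqn:IW}) remains true. The modification is
unnecessary for $k=1$, and it does not change $W^{ab}$ when $\Lie_\xi g=0$.

\begin{theorem}
Suppose that $E^{ab}=O_k$, and consider solutions that are asymptotically AdS
with rate
\begin{equation}
\tau>\frac{n-1}{k+1}.
\label{eqn:Rate}
\end{equation}
Then the following hold for every Killing vector $\xi^a$ of $\gb_{ab}$.
\begin{enumerate}
\item[(i)] The limit $\Qcc[\xi]$ exists and equals $\lim\oint_rU$ for every
superpotential $U$.
\item[(ii)] Along any family of such solutions,
$\delta\Qcc[\xi]=\lim\oint_rW(\delta g)$. Thus the Noether charge is integrable,
and $\Qcc[\xi]$ is its integral.
\item[(iii)] If the cross section ${\cal C}_2$ lies to the future of
${\cal C}_1$, then
\begin{equation}
\Qcc[\xi]\big|_{{\cal C}_2}-\Qcc[\xi]\big|_{{\cal C}_1}
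=\lim_{r\to\infty}\int T_{ab}\nu^a\xi^b\,dV ,
\end{equation}
where the integral is over the part of the surface of constant $r$ between them.
\end{enumerate}
\label{thm:Charges}
\end{theorem}

\begin{pf}
Put $\eta=(k+1)\tau-(n-1)>0$. By Eqs.~(\ref{eqn:Taylor}) and (\ref{eqn:Super}) and
the field equation, any superpotential obeys
\begin{equation}
\bar\nabla_bU^{ab}=-T^{ab}\xi_b+O(\Omega^{(k+1)\tau-1}).
\end{equation}
The volume element of the hypersurface swept out by the ${\cal C}_r$ is of order
$r^{n-3}dr$. Hence the $r$ derivative of $\oint_rU$ is
$O(r^{-1-\eta})+O(r^{n-2-\alpha})$, which is integrable, and $\oint_rU$ converges.
The same bounds hold uniformly for the derivative along a family, so that
\begin{equation}
\delta\lim_{r\to\infty}\oint_rU=\lim_{r\to\infty}\delta\oint_rU .
\label{eqn:Exchange}
\end{equation}
The bracket in Eq.~(\ref{eqn:Charge}) differs from a superpotential by
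$O(\Omega^{(k+1)\tau-1})$. The normals and the area element of $g$ and $\gb$
differ by a relative amount $O(\Omega^\tau)$. Since the area of ${\cal C}_r$ is of
order $r^{n-2}$, both differences contribute $O(r^{-\eta})$. So $\Qcc[\xi]$ exists
and equals $\lim\oint_rU$ for this particular superpotential.

The main step is the estimate
\begin{equation}
\oint_rW(\gamma)=\delta_\gamma\oint_rU+O(r^{-\eta}).
\label{eqn:Key}
\end{equation}
We prove it for any superpotential and any $h,\gamma=O(\Omega^\tau)$, whether or
not they solve a field equation. We use a cutoff, as Herzlich did for the ADM
and hyperbolic masses \cite{Herzlich}. Let $\chi$ be a radial function that
vanishes at radii below $r/2$ and equals $1$ near radius $r$, obtained by
rescaling a fixed function. Then $\chi\gamma=O(\Omega^\tau)$ uniformly in $r$.
Apply Eq.~(\ref{eqn:IW}) to $\chi\gamma$ on the shell between ${\cal C}_{r/2}$ and
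${\cal C}_r$. The coefficients of $\omega^a$ are $O(\Omega^{(k-1)\tau})$, and
$\Lie_\xi g=O(\Omega^{\tau-1})$. So the first and third terms on the right-hand
side are $O(\Omega^{(k+1)\tau-1})$. Up to an error of the same order, the second
term is
\begin{equation}
2\xi^b\,\delta_{\chi\gamma}E^{(k)a}{}_b=\bar\nabla_b\,\delta_{\chi\gamma}U^{ab}.
\end{equation}
The shell has volume $O(r^{n-2})$, so the errors integrate to $O(r^{-\eta})$. We
apply Stokes' theorem to $W(\chi\gamma)$ with the metric $g$, and to
$\delta_{\chi\gamma}U$ with the metric $\gb$. The inner boundary does not
contribute, and $\chi=1$ near the outer one. This gives Eq.~(\ref{eqn:Key}).

Equations (\ref{eqn:Exchange}) and (\ref{eqn:Key}) prove (ii). Next apply
Eq.~(\ref{eqn:Key}) to the metrics $g_u=\gb+uh$ with $\gamma=h$, and integrate
over $0\le u\le1$. We obtain
\begin{equation}
\oint_rU=\int_0^1du\oint_rW(h)\big|_{g_u}+O(r^{-\eta}).
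\label{eqn:Path}
\end{equation}
The integral on the right does not involve $U$, which completes (i).

For (iii), integrate Eq.~(\ref{eqn:IW}), with $g_u$ and $\gamma=h$, over the
timelike surface between the two cross sections. Its volume is $O(r^{n-1})$. Now
$\Lie_\xi g_u=u\Lie_\xi h=O(\Omega^\tau)$, and $\nu_a\xi^a=O(1)$ because $\xi^a$ is
tangent to ${\cal I}$. The first and third terms therefore have normal components
$O(\Omega^{(k+1)\tau})$, and their flux is $O(r^{-\eta})$. The second term, as a
density, is an exact $u$ derivative. Its integral over $u$ is
$2\sqrt{-g}E^a{}_b\xi^b=-\sqrt{-g}T^a{}_b\xi^b$. Stokes' theorem and
Eq.~(\ref{eqn:Path}) give (iii).
\end{pf}

The estimates for (i) and (ii) are unaffected if $\xi^a$ in $Q^{ab}$ and $W^{ab}$
is changed by $O(\Omega^{\tau-1})$. We call such vector fields asymptotic Killing
vectors.

We now consider a black hole with a bifurcate Killing horizon. We assume that its
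generator $\XiH^a$ preserves the metric and the matter fields, and that it is an
asymptotic Killing vector corresponding to
\begin{equation}
\XiT^a+\Omega^{(i)}\XiI^a .
\end{equation}
Here $\XiT=\partial/\partial t$, the $\XiI^a$ are the commuting rotations of
Eq.~(\ref{eqn:AdS}) with period $2\pi$, and the constants $\Omega^{(i)}$ are the
angular velocities. The vector $\XiT^a$ is thus nonrotating at infinity, as is
necessary \cite{GPP,Koga}. We do not need $\XiT^a$ and $\XiI^a$ to be symmetries
separately. We assume that a spacelike hypersurface $\Sigma$ extends from the
compact bifurcation surface $H$ to a cross section of ${\cal I}$, with no other
boundary or end. The mass, angular momenta and entropy are
\begin{equation}
M=\Qcc[\XiT],\qquad J_{(i)}=-\Qcc[\XiI],\qquad
S=-2\pi\int_H\frac{\delta(L+L_m)}{\delta R_{abcd}}\,\epsilon_{ab}\epsilon_{cd}\,dA ,
\label{eqn:MJS}
\end{equation}
where $\epsilon_{ab}$ is the binormal of $H$. The entropy is that of the original
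Lagrangian, without the subtraction of $L_*$.

As in Ref.~\cite{Koga}, we assume that the counterpart $W_m$ of $W$ for the
Lagrangian $L_m$ obeys $\oint_rW_m\to0$. This holds, for example, if $L_m$ is
smooth and at least quadratic in the matter fields, and these fields and their
variations are $O(\Omega^\sigma)$ with $\sigma>(n-1)/2$. In that case
$W_m=O(\Omega^{2\sigma-1})$, and $T_{ab}=O(\Omega^{2\sigma})$ meets the condition of
Definition~\ref{def:AAdS} as well.

\begin{theorem}
Suppose that $E^{ab}=O_k$. Let such a black hole, with surface gravity $\kappa$,
belong to a family of solutions that are asymptotically AdS with rate
$\tau>(n-1)/(k+1)$. The other members of the family need not be stationary. Then
\begin{equation}
\frac{\kappa}{2\pi}\,\delta S=\delta M-\Omega^{(i)}\delta J_{(i)} .
\label{eqn:FirstLaw}
\end{equation}
\label{thm:FirstLaw}
\end{theorem}
\begin{pf}
We use two results of Iyer and Wald \cite{IyerWald}. Both are local and do not
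depend on the asymptotics. First, if $\xi^a$ is a symmetry of a solution and the
variation solves the linearized equations, then $W+W_m$ is divergence-free.
Second, for $\xi^a=\XiH^a$ its integral over $H$ is $(\kappa/2\pi)\delta S$, also
for a nonstationary variation. Our modification of $W$ affects neither statement,
since $\Lie_\xi g=0$. Stokes' theorem on $\Sigma$ and
Theorem~\ref{thm:Charges}(ii) give
\begin{equation}
\frac{\kappa}{2\pi}\delta S=\lim_{r\to\infty}\oint_r(W+W_m)=\delta\Qcc[\XiH].
\end{equation}
The vector $\XiH^a$ is held fixed in the variation, and $\Qcc$ is linear in it.
Equation~(\ref{eqn:FirstLaw}) follows.
\end{pf}

\section{Summary and discussion}
\label{sec:Summary}

We have shown that a metric Lagrangian whose field equation begins at order $k$
about an AdS vacuum has the normal form (\ref{eqn:Normal}). The Noether charge of
the part $L'$ defines the conformal charges (\ref{eqn:Charge}). For any decay
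faster than $r^{-(n-1)/(k+1)}$, these charges are finite, obey the balance
equation, integrate the Noether charges of the original theory, and satisfy the
first law. The theorem of Ref.~\cite{Koga} is the case $L=f(R)/16\pi G$, $k=1$,
$\tau=n-1$, and its assumption $f'>0$ is no longer needed.

For $k=1$ and the standard fall-off, our charges reproduce the known linear ones,
as they must. In this case Eq.~(\ref{eqn:Charge}) remains valid when massive
modes decay more slowly than the mass term, or when logarithmic modes are
present, provided $\tau>(n-1)/2$. For $k\ge2$ we are not aware of an earlier
general formula for the charges, or of a general proof of the first law, beyond
the Lovelock class. Outside the exceptional case the integrand of
Eq.~(\ref{eqn:Charge}) is $O(\Omega^{k\tau-1})$, and the same is true of $U_*$.
Hence all charges vanish if $\tau>(n-1)/k$, and a solution with nonzero mass can
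only have $\tau\le(n-1)/k$. The interval
$(n-1)/(k+1)<\tau\le(n-1)/k$ is therefore the range in which the theorems have
their main content.

Theorem~\ref{thm:Normal} also explains two known failures of the conformal mass.
One is in three-dimensional Einstein gravity, and the other is in Chern--Simons
gravity \cite{AMMO}. Both belong to the exceptional case, and the theorem shows
that no other obstruction to a gauge invariant superpotential exists. It further
shows that in odd dimensions no choice of higher derivative couplings can make a
vacuum with $\bar L\ne0$ more degenerate than that of Chern--Simons gravity.

Some limitations remain. We have assumed that the boundary is conformal to the
Einstein static universe and that matter makes no contribution at infinity. We
have not addressed the existence of black holes with a given decay rate. The
absence of the volume form from $L$ was used in Lemma~\ref{lem:Descent} and
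Theorem~\ref{thm:Normal}. It was not used in the proofs of
Theorems~\ref{thm:Charges} and \ref{thm:FirstLaw}, which therefore hold also for
covariant parity violating Lagrangians if $\Qcc[\xi]$ is defined as
$\lim\oint_rU$. We have not worked out the normal form for those theories, where
Pontryagin densities will have to be included.

\appendix
\section{Static black holes with a degenerate vacuum}

Consider the Lovelock theory $L=\langle p\rangle$, and put
$w(x)=np+2(1-x)p'$. By Eq.~(\ref{eqn:Lovelock}), the order $k$ of the vacuum is
the multiplicity of the zero of $w$ at $x=0$. The static black holes are
\cite{Wheeler}
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\omega_{n-2}^2,\qquad
f=1+\frac{r^2}{\ell^2}\,(1-x),\qquad
\frac{A\,r^{n-1}}{n(n-1)}\,w(x)=\mu ,
\label{eqn:Static}
\end{equation}
where $A$ is the area of the unit sphere and $\mu$ is a constant. On the branch
with $x\to0$ we have $x=O(\Omega^{(n-1)/k})$, so that Eq.~(\ref{eqn:Rate}) holds.

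Put $v=p-\bar Lp_*$, so that $L-L_*=\langle v\rangle$. The tensor
(\ref{eqn:PWald}) is divergence-free. Its $trtr$ component involves only the
curvature along the sphere, where $\ell^2F$ has sectional curvature $x$. For
$\xi=\partial_t$ we obtain
\begin{equation}
\oint_rQ=\frac{A\,\ell^2r^{n-2}}{n(n-1)}\,\frac{df}{dr}\,v'(x).
\end{equation}
Outside the exceptional case, $v(0)=0$ and $nv+2(1-x)v'=w+O(x^{k+1})$. Hence
$2v'=w+O(x^{k+1})$. Since $df/dr\sim2r/\ell^2$, the limit is $M=\mu$, for every
order of degeneracy. This is the known mass \cite{Scan,AMMO}.

The first law can be checked directly. At the horizon $r=r_+$ we have
$x=1+\ell^2/r_+^2$, and
\begin{equation}
S=\frac{4\pi A\,\ell^2r_+^{n-2}}{n(n-1)}\,p'(x),\qquad
2\kappa=-\frac{2}{r_+}+\frac{(n-1)r_+w}{\ell^2w'} .
\end{equation}
Using $w'=(n-2)p'+2(1-x)p''$, we find
\begin{equation}
\frac{\kappa}{2\pi}\frac{dS}{dr_+}
=\frac{A}{n(n-1)}\bigl[(n-1)r_+^{n-2}w-2\ell^2r_+^{n-4}w'\bigr]
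=\frac{d\mu}{dr_+}.
\end{equation}

Finally, we show that equality cannot be allowed in Eq.~(\ref{eqn:Rate}). For
$k=1$ the rate $(n-1)/2$ is known to be critical already in Einstein gravity,
where a change of coordinates at this rate gives AdS itself a nonzero
Abbott--Deser mass \cite{ChruscielNagy}. Let $k\ge2$ and $n\ge2k+4$, and choose
$p$ so that $w$ is a nonzero multiple of $x^{k+1}$.

For $n\ge6$ there are two independent cubic invariants of the Weyl tensor
\cite{Fulling}. The Weyl tensors at a point of a spherically symmetric spacetime
form the line fixed by $SO(1,1)\times O(n-2)$. Hence some nonzero combination
$I_3$ of the two invariants vanishes on this line. The gradient of $I_3$ at a
point of the line is fixed by the same group, so it also lies on the line. Since
the Weyl tensors on the line are not null, Euler's identity shows that this
gradient is zero. Now take
\begin{equation}
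L=\langle p\rangle+I_3\,(R-R_0)^{k-2}.
\end{equation}
The added term is of degree exactly $k+1$ in $F$, whereas
$\langle p\rangle-L_*=O_{k+2}$. By Theorem~\ref{thm:Normal}, the vacuum has order
exactly $k$, and the added term is the polynomial $\Lambda$.

The added term and its Wald tensor vanish on all spherically symmetric metrics.
The black holes (\ref{eqn:Static}) therefore remain solutions, with unchanged
entropy, and they have $\tau=(n-1)/(k+1)$. The charge computed from
$P=\delta\Lambda/\delta F$ vanishes on them, while
$(\kappa/2\pi)\delta S=\delta\mu\ne0$. Thus Theorems~\ref{thm:Charges} and
\ref{thm:FirstLaw} fail at the critical rate, for every $k\ge2$.

\end{document}
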